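\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Area}{Area}

\title[The near-critical contact process with heavy-tailed weights]{The near-critical contact process on the complete graph with heavy-tailed vertex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
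We consider the contact process on $n$ vertices in which $i$ infects $j$ at rate $\la w_iw_j/n$. For i.i.d.\ weights, Peterson proved that the extinction time is at most logarithmic below $\la_c=1/E[w^2]$ and at least exponential above $\la_c$. We describe the whole transition between these two behaviors, assuming only a finite second moment. The extinction time has a Gumbel limit below a critical window, a diffusive limit inside it, and an exponential limit above it. Just above the window, the barrier to extinction is the area of an explicit planar region.

We also treat the case $\la=\la_c$. If $E[w^4]<\infty$, the extinction time has order $\sqrt n$. For power law weights with exponent $\alpha\in(3,5)$, however, the critical process survives for a stretched exponential time with probability tending to $(\alpha-3)/(\alpha-1)$.
\end{abstract}

\maketitle

\section{Introduction}

In the contact process, or SIS epidemic, every vertex of a graph is either healthy or infected. An infected vertex recovers at rate $1$, and until then it passes the infection to its neighbors at prescribed rates. On a finite graph the infection disappears at some finite time $\tau$, and a phase transition shows up as a change in the growth of $\tau$ with the size of the graph.

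For the complete graph $K_n$ with equal rates $\la/n$, this change is fully understood. Andersson and Djehiche \cite{AD} treated fixed $\la\ne1$. Dolgoarshinnykh and Lalley \cite{DL} found a diffusion limit when $\la-1=O(n^{-1/2})$, and Brightwell, House and Luczak \cite{BHL} proved a Gumbel law everywhere below this window. Foxall \cite{Fox} completed the classification. In this case the number of infected vertices is a one-dimensional birth-death chain.

Peterson \cite{Pet} introduced the model with rates $\la w_iw_j/n$, where the weights $w_i$ are i.i.d. With $\la_c=1/E[w^2]$, his main theorem says that with high probability $\tau\le C\log n$ if $\la<\la_c$, and $\tau\ge e^{cn}$ if $\la>\la_c$. It does not identify the best constants, and it does not cover $\la=\la_c$ or sequences $\la_n\to\la_c$. Xue and Pan \cite{XP} proved a dichotomy of the same kind for random recovery rates and edge weights. For finitely many types, Clancy \cite{Cla} computed the exponential rate of $\tau$ when either the infectivity or the susceptibility is constant. In Peterson's model both vary.

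Near the threshold there are several non-rigorous predictions. A Langevin description of the critical process is given in \cite{NFCR}. Hindes and Schwartz \cite{HS} derived a formula for the barrier to extinction which involves the third moment of the weights, and so has no direct meaning when that moment is infinite.

In this paper we find the limit law of $\tau$ throughout the transition. We assume only that $0<E[w^2]<\infty$, which is exactly the condition for $0<\la_c<\infty$. When the third moment is infinite, the window is wider than $n^{-1/2}$ and a new formula for the barrier is needed. Our estimates on the barrier also apply to weights of infinite variance.

\subsection{Description of the Model}

Given weights $w_1,\dots,w_n\ge0$ and a parameter $\la_n>0$, let $a_i=w_i\sqrt{\la_n/n}$. We identify $\eta\in\{0,1\}^n$ with its set of infected vertices, and we put
\[
 S(\eta)=\sum_{i\in\eta}a_i,\qquad Q(\eta)=\sum_{i\in\eta}a_i^2 .
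\]
The contact process $\eta_t$ has generator
\[
 \cL f(\eta)=\sum_{i\in\eta}\big(f(\eta\setminus\{i\})-f(\eta)\big)+S(\eta)\sum_{i\notin\eta}a_i\big(f(\eta\cup\{i\})-f(\eta)\big).
\]
For fixed weights, $P^\xi$ is the law of the process started from $\xi$, and $P$ is its law when every vertex is initially infected. We write $S_t=S(\eta_t)$, $Q_t=Q(\eta_t)$ and $\tau=\inf\{t:\eta_t=\emptyset\}$. Except where we say otherwise, the following assumption is in force. The weights may depend on $n$.

\begin{asm}\label{asm}
There is a law $\mu$ with $0<E_\mu w^2<\infty$ such that $\frac1n\sum_i f(w_i)\to E_\mu f(w)$ for every continuous $f$ with $f(w)=O(1+w^2)$. Moreover, $\la_n\to\la\in(0,\infty)$.
\end{asm}

Almost every i.i.d.\ sequence with such a law $\mu$ satisfies the condition on the weights. Let $\la_c=1/E_\mu w^2$. Suppressing the dependence on $n$, define
\[
 a_*=\max_i a_i,\quad A=\sum_i a_i,\quad R=\sum_i a_i^2,\quad m=\sum_i a_i^3,\quad \e=R-1,\quad \theta=\frac{\e}{m}.
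\]
Assumption \ref{asm} implies that $R\to\la/\la_c$, $A\asymp\sqrt n$, $a_*\to0$ and $m\le Ra_*\to0$. The letters $c,C$ denote positive constants that do not depend on $n$, and estimates are asserted for all large $n$.

\subsection{Main Results}

A mean-field calculation explains the quantities in our results. The generator gives
\be\label{drift}
 \cL S=S(\e-Q),\qquad \cL Q=-Q+mS-S\sum_{i\in\eta}a_i^3 .
\ee
If $S$ were frozen at $x$, then vertex $i$ would be infected with probability $\pi_i(x)$ and $Q$ would have mean $g(x)$, where
\[
 \pi_i(x)=\frac{a_ix}{1+a_ix},\qquad g(x)=\sum_i a_i^2\pi_i(x).
\]
The function $g$ is increasing and concave, and
\be\label{gbounds}
 \frac{mx}{1+a_*x}\le g(x)\le mx .
\ee
If $\e>0$, the averaged drift vanishes at the root $\s$ of $g(\s)=\e$. If $\e\le0$ we set $\s=0$.

While $S_t$ is large, it should follow the solution $s(t)$ of the mean-field equations
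\be\label{ode}
 \dot p_i=-p_i+a_i(1-p_i)s,\qquad s=\sum_i a_ip_i,\qquad p_i(0)=1 .
\ee
For $\ell>\s$ we define the time needed to reach level $\ell$, and an explicit approximation to it, by
\[
 t_*(\ell)=\inf\{t\ge0:s(t)\le\ell\},\qquad I(\ell)=\int_{\ell\wedge A}^A\frac{dx}{x(g(x)-\e)} .
\]
When $S_t$ has order one we expect $Q\approx mS$. Thus, if $\theta\to\vartheta\in\R$, the process $S_{u/m}$ should resemble the logistic Feller diffusion
\be\label{sde}
 dZ_u=Z_u(\vartheta-Z_u)\,du+\sqrt{2Z_u}\,dB_u .
\ee
The solution $Z^x$ started at $x$ is absorbed at $0$ in finite time. As $x\to\infty$ it increases to a process $Z^\infty$ which is finite and continuous for $u>0$ and has the same transition probabilities \cite{Lam}. Let $T_\vartheta$ be the absorption time of $Z^\infty$.

Finally, if $\theta\to\infty$ then extinction requires a large deviation. To describe its cost, let
\[
 D(u,v)=\frac{1+u+v+\sqrt{(1+u+v)^2-4uv}}2,\qquad \Phi(x,y)=\sum_i\frac{a_i^2}{D(a_ix,a_iy)},
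\]
and define
\be\label{Vdef}
 V=\Area\{(x,y)\in[0,\infty)^2:\Phi(x,y)>1\}.
\ee
The number $D$ is the larger root of $(D-u)(D-v)=D$, and $1+\max(u,v)\le D\le1+u+v$. Since $\Phi(x,0)=\Phi(0,x)=R-g(x)$, it follows that $\s^2/2\le V\le\s^2$.

\begin{thm}\label{main}
Let Assumption \ref{asm} hold, and suppose that $\theta\to\vartheta\in[-\infty,\infty]$.
\begin{enumerate}[(i)]
\item If $\vartheta=-\infty$ and $t_n=t_*(1)$, then for every $z\in\R$,
\[
 P\big(|\e|(\tau-2t_n)+\log R\le z\big)\to\exp(-e^{-z}).
\]
\item If $\vartheta\in\R$ and $t_n=t_*(1/a_*)$, then $m(\tau-2t_n)\Ra T_\vartheta$.
\item If $\vartheta=\infty$ and $t_n=t_*(2\s)$, then there are numbers $M_n$ such that $(\tau-2t_n)/M_n$ converges in law to an exponential variable with mean one. They satisfy $\log(mM_n)\asymp\s^2\to\infty$, and
\[
 \log(mM_n)\sim V\qquad\text{if }\la_n\to\la_c .
\]
\end{enumerate}
If $\la_n\to\la_c$, then $t_*$ may be replaced by $I$ in all three parts. If $a_*\log n\to0$, then $t_n$ may be replaced by $0$ in (ii) and (iii).
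\end{thm}

\begin{rem}\label{triangle}
The window has width $m$. For i.i.d.\ weights this has order $n^{-1/2}$ only if $E_\mu w^3<\infty$. If $\theta>0$ and $a_*\theta\to0$, then $\s\sim\theta$ by \eqref{gbounds}, and $R-\Phi(x,y)\sim m(x+y)$ uniformly on $[0,\s]^2$. The region in \eqref{Vdef} is then asymptotically a triangle and $V\sim\theta^2/2$, which is the value predicted in \cite{HS}.
\end{rem}

Our second result concerns the value $\la=\la_c$ omitted from Peterson's theorem. Here the fluctuations of the weights matter, so we average over them. Write $\mu_3=E_\mu w^3$, and say that $\mu$ has \emph{exponent} $\alpha$ if $\mu(w>x)\sim C_0x^{-(\alpha-1)}$ for some $C_0>0$.

For $\alpha\in(3,5)$, let $\zeta_1>\zeta_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $C_0(\alpha-1)z^{-\alpha}dz$. Let $\Xi$ be the limit as $\delta\to0$ of $\sum_{\zeta_k>\delta}\zeta_k^2$ minus its mean. This is a centered stable variable of index $(\alpha-1)/2$. For $\alpha<4$ we also define
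\[
 \Gamma(x,y)=\sum_k\zeta_k^2\Big(1-\frac1{D(\zeta_kx,\zeta_ky)}\Big).
\]

\begin{thm}\label{critical}
Let the weights be i.i.d.\ with law $\mu$, where $0<E_\mu w^2<\infty$, and let $\la_n=\la_c$. The following limits hold under the joint law of the weights and the process.
\begin{enumerate}[(i)]
\item If $E_\mu w^4<\infty$, then $\la_c^{3/2}\mu_3\,\tau/\sqrt n\Ra T_\Theta$. Here $\Theta$ is a centered normal variable with variance $\mathrm{Var}_\mu(w^2)/(\la_c\mu_3^2)$, independent of the Brownian motion in \eqref{sde}.
\item If $\mu$ has exponent $5$, then $\log\tau/\log n\Ra\frac12(1+\max(\Theta,0)^2)$, where $\Theta$ is a centered normal variable with variance $C_0/(\la_c\mu_3^2)$.
\item Let $\mu$ have exponent $\alpha\in(3,5)$, and put $\nu=\min(\alpha-3,5-\alpha)/(\alpha-1)$. The probability that $R>1$ tends to $(\alpha-3)/(\alpha-1)$. Conditionally on $R<1$, and with $\Xi$ conditioned to be negative,
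\[
 \frac{\tau}{n^{(\alpha-3)/(\alpha-1)}\log n}\Ra\frac{\nu}{\la_c|\Xi|}.
\]
Conditionally on $R>1$, and with $\Xi$ conditioned to be positive,
\begin{align*}
 n^{-\nu}\log\tau&\Ra\Xi^2/(2\la_c\mu_3^2)&&\text{if }\alpha\in(4,5),\\
 n^{-1/3}(\log n)^2\log\tau&\Ra\Xi^2/(2\la_cC_0^2)&&\text{if }\alpha=4,\\
 n^{-\nu}\log\tau&\Ra\la_c^{-1}\Area\{x,y\ge0:\Gamma(x,y)<\Xi\}&&\text{if }\alpha\in(3,4).
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}
The change at $\alpha=5$ is not visible in the density exponents of \cite{Pet}. It is caused by the sample fluctuations of $R$, which exceed the width of the window when $\alpha\le5$. Fluctuations of this kind are discussed for the Ising model in \cite{LHJNP}.
\end{rem}

The formula for the barrier does not need a moment assumption. What matters is the quantity $\omega=\s g'(\s)$. If $\e>0$, then $\sum_i a_i^2/(1+a_i\s)=1$, and the Cauchy--Schwarz inequality gives
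\be\label{omega}
 1-\omega=\sum_i\frac{a_i^2}{(1+a_i\s)^2}\ge\frac1R .
\ee

\begin{thm}\label{general}
Let the weights and $\la_n$ be arbitrary, subject only to $\s^2/\log n\to\infty$ and $\limsup\omega<1$. Then there are numbers $V_\pm\asymp\s^2$ such that $P(V_-\le\log\tau\le V_+)\ge1-1/n$ for all large $n$. If $\omega\to0$, one may take $V_\pm\sim V$.
\end{thm}

As a consequence we obtain the best constant in the first half of Peterson's theorem, and the asymptotically best constant in the second half.

\begin{cor}\label{constants}
Let the weights be i.i.d.\ with law $\mu$, and let $\la_n=\la>0$ be fixed. The following statements hold for almost every sequence of weights.
\begin{enumerate}[(i)]
\item If $\la<\la_c<\infty$, then $\tau/\log n\to\la_c/(\la_c-\la)$ in probability.
\item Suppose that $0<E_\mu w^2<\infty$, or that $\mu$ has exponent $3$ (so that $\la_c=0$). Let
\[
 v(\la)=\la^{-1}\Area\big\{x,y\ge0:\la E_\mu[w^2/D(xw,yw)]>1\big\}.
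\]
For every $\delta>0$ and all $\la>\la_c$ close enough to $\la_c$,
\[
 P\big(|\log\tau-nv(\la)|\le\delta nv(\la)\big)\to1 .
\]
\end{enumerate}
\end{cor}

\begin{rem}
When $\omega$ stays away from $0$, as it does for fixed $\la>\la_c$, we do not identify the exact constant in $\log\tau$. Also, we determine $M_n$ only on the logarithmic scale.
\end{rem}

The proofs use three standard properties of the contact process; see \cite{Lig}.
\begin{itemize}
\item \textbf{Attractiveness.} The process is stochastically increasing in its initial state. In particular, under $P$ it is stochastically decreasing in time, and $P(\tau>kt)\le P(\tau>t)^k$ for integers $k\ge1$.
\item \textbf{Positive correlations.} Under $P$, any two increasing functions of $\eta_t$ have non-negative covariance.
\item \textbf{Self-duality.} The function $H_K(\xi,\xi')=P^\xi(\eta_K\cap\xi'=\emptyset)$ is symmetric. Hence, if $\eta'$ is an independent copy of $\eta$,
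\be\label{dual}
 P(\tau\le t+K+t')=E\,H_K(\eta_t,\eta'_{t'}).
\ee
\end{itemize}

In Section \ref{sec:mf} we show that $S_t$ follows $s(t)$, however long its descent takes. Sections \ref{sec:below} and \ref{sec:inside} combine this with \eqref{dual} to prove parts (i) and (ii) of Theorem \ref{main}. Letting the process meet its dual halfway is a device familiar from complete convergence theorems, and it accounts for the factor $2$ in $2t_n$. Section \ref{sec:above} contains the proofs of part (iii) and of Theorem \ref{general}. Theorem \ref{critical} and Corollary \ref{constants} are deduced in Section \ref{sec:iid}.

\section{Comparison with the mean-field equations}\label{sec:mf}

Let $q(t)=\sum_i a_i^2p_i(t)$ and $\Lambda=1+a_*\s$. By Assumption \ref{asm},
\be\label{ginf}
 g(x\sqrt n)\to g_\infty(x):=\la E_\mu\Big[\frac{\sqrt\la\,xw^3}{1+\sqrt\la\,xw}\Big],
\ee
and $g_\infty$ increases strictly and continuously from $0$ to $\la/\la_c$. The next lemma is proved in the appendix.

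\begin{lem}\label{mf}
\begin{enumerate}[(a)]
\item For arbitrary weights, each $p_i$ is non-increasing and $P(i\in\eta_t)\le p_i(t)$. Moreover,
\[
 \dot s=s(\e-q),\qquad q\ge g(s),\qquad e^{-t}\le s(t)/A,\qquad t_*(\ell)\le I(\ell).
\]
\item Under Assumption \ref{asm}, for all $t\ge0$,
\[
 p_i(t)\le e^{-t}+Ca_is(t),\qquad \sum_ip_i(t)^2\le Cs(t)^2,\qquad q(t)\le Cg(s(t))\le Cms(t).
\]
\item Under Assumption \ref{asm}, let $\ell\ge\max(1,2\s)$. Then $g(x)+|\e|\le4\Lambda(g(x)-\e)$ for $x\ge\ell$, and
\[
 I(\ell)-t_*(\ell)\le C\Lambda\log\frac{C}{g(\ell)+|\e|},\qquad mI(\ell)\le C\Lambda\Big(\frac1\ell+a_*\log n\Big).
\]
\end{enumerate}
\end{lem}

The contribution of heavy vertices will be controlled by a deterministic inequality. By Cauchy--Schwarz, for $z\in[0,1]^n$,
\be\label{CS}
 \Big(\sum_i a_i\pi_i(x)z_i\Big)^2\le\Big(\sum_i a_iz_i\Big)\sum_i a_i\pi_i(x)^2,\qquad\text{and}\qquad\sum_i a_i\pi_i(x)^2=x^2g'(x)\le xg(x).
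\ee

\begin{prop}\label{lln}
Let $T=T(n)\ge0$ satisfy $\int_0^Tq/s^2\,dt\to0$. If $\la\le\la_c$, or if $T$ is bounded, then $S_T/s(T)\to1$ in probability.
\end{prop}

\begin{proof}
We first treat a bounded interval $[0,T_0]$. The difference $X_i=\eta_t(i)-p_i(t)$ satisfies
\[
 dX_i=\big[-(1+a_is)X_i+a_i(1-\eta_t(i))(S_t-s)\big]dt+dN_i,\qquad X_i(0)=0,
\]
where the $N_i$ are orthogonal martingales. Since $P(i\in\eta_t)$ is non-increasing, the expected infection rate of $i$ is at most its expected recovery rate. Therefore
\be\label{qv}
 \frac d{dt}E\langle N_i\rangle_t\le2p_i(t).
\ee
For constants $0\le c_i\le a_i$, variation of constants now gives
\[
 \Big\|\sum_ic_iX_i(t)\Big\|_{L^2}\le R\int_0^t\|S_u-s(u)\|_{L^2}\,du+\sqrt{2Rt}.
\]
Take first $c_i=a_i$ and apply Gronwall's inequality. It follows that for all such $c_i$,
\be\label{short}
 \sup_{t\le T_0}\Big\|\sum_ic_iX_i(t)\Big\|_{L^2}\le C(T_0).
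\ee
Since $s(T_0)\ge Ae^{-T_0}\to\infty$, this proves the proposition for bounded $T$.

Now let $\la\le\la_c$ and fix $\kappa\in(0,1/2)$. For each $\delta>0$, as long as $s\ge\delta\sqrt n$ we have $\dot s/s\le\e-g(\delta\sqrt n)\le-g_\infty(\delta)/2$. Thus by \eqref{ginf} there is a $T_0$, independent of $n$, such that
\be\label{T0}
 g(2s(t)/R)\le\kappa^2R/2\qquad\text{for }t\ge T_0 .
\ee
By \eqref{short} we may assume that $T>T_0$. We will construct a linear functional of $\eta_t$ which equals $S_T/s(T)$ at time $T$ and whose drift points toward a small neighborhood of $1$. Solve
\[
 \dot r_i=a_isr_i-\rho(1-r_i),\qquad\rho=\sum_ja_j^2r_j,\qquad r_i(T)=1
\]
backward in time. The solution stays in $[0,1]^n$. If $t\ge T_0$ and $\rho\ge R/2$ on $[t,T]$, then, because $s$ is non-increasing, scalar comparison gives
\be\label{rbound}
 1-r_i(t)\le\pi_i(2s(t)/R).
\ee
This in turn implies $\rho(t)\ge R-g(2s(t)/R)>R/2$. By continuity, \eqref{rbound} holds on all of $[T_0,T]$. Then \eqref{CS} and \eqref{T0} yield
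\be\label{sandwich}
 S_t-\kappa\sqrt{sS_t}\le\sum_{i\in\eta_t}a_ir_i\le S_t,\qquad(1-\kappa)s\le\sum_ia_ir_ip_i\le s .
\ee

Put $b_i(t)=a_ir_i(t)\exp\big(\int_t^T(\rho-1)\big)/s(T)$ and $Y_t=\sum_{i\in\eta_t}b_i(t)$. Differentiation shows that $\dot b_i=(1+a_is)b_i-a_i\sum_ja_jb_j$. Consequently $\sum_ib_ip_i$ is constant, and so it equals $1$. Thus $b_i=a_ir_i/\sum_ja_jr_jp_j\le2a_i/s$. The same differential equation gives
\[
 dY_t=(s-S_t)\sum_{i\in\eta_t}a_ib_i\,dt+\sum_ib_i\,dN_i .
\]
By \eqref{sandwich}, $Y_t>1/(1-\kappa)$ forces $S_t>s$, and $Y_t<1-\kappa$ forces $S_t<s$.

Let $\varphi(y)$ be the squared distance from $y$ to $[1-\kappa,1/(1-\kappa)]$. We have shown that $\varphi'(Y_t)(s-S_t)\le0$. Also $\varphi(y+h)\le\varphi(y)+\varphi'(y)h+h^2$. Hence \eqref{qv} and \eqref{short} imply
\[
 E\varphi(Y_T)\le E(Y_{T_0}-1)^2+8\int_{T_0}^T\frac q{s^2}\,dt\to0 .
\]
Since $Y_T=S_T/s(T)$ and $\kappa$ is arbitrary, the proposition follows.
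\end{proof}

To verify the hypothesis of the proposition we substitute $x=s(t)$. Lemma \ref{mf} and \eqref{gbounds} give
\be\label{noise}
 \int_0^{t_*(\ell)}\frac q{s^2}\,dt\le C\int_\ell^\infty\frac{g(x)\,dx}{x^3(g(x)-\e)}\le
 \begin{cases}C/(|\theta|\ell)&\text{if }\e<0,\\ C\Lambda/\ell^2&\text{if }\ell\ge\max(1,2\s).\end{cases}
\ee

\section{Below the critical window}\label{sec:below}

In order to use \eqref{dual}, we need to know that $H_K(\xi,\xi')$ depends essentially only on the product $S(\xi)S(\xi')$. Let $\beta_K=(e^{\e K}-e^{-K})/R$.

\begin{lem}\label{meet}
Fix $K,\ell>0$. Uniformly over $\xi,\xi'$ with $S(\xi),S(\xi')\le\ell$,
\[
 -e^{-K}|\xi\cap\xi'|-o(1)\le H_K(\xi,\xi')-e^{-\beta_KS(\xi)S(\xi')}\le o(1).
\]
\end{lem}

\begin{proof}
Stop the process when $S_t$ exceeds $\ell e^{RK}+1$. Since $Q\le a_*S$ and $m\le Ra_*$, up to this time and on $[0,K]$ both the drift and the predictable quadratic variation of $e^{-\e t}S_t$ are $O(a_*)$. By Doob's inequality, for every $\delta>0$,
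\be\label{linear}
 P^\xi\Big(\sup_{t\le K}|S_t-S(\xi)e^{\e t}|\le\delta\Big)\to1\qquad\text{uniformly in }\xi .
\ee
Give each vertex $i$ recovery marks at rate $1$ and an independent Poisson process of points $(t,z)\in[0,\infty)^2$ with intensity $a_i\,dt\,dz$. The contact process is obtained by infecting $i$ at each point with $z\le S_{t-}$. Replacing $S_{t-}$ by $f^\pm(t)=(S(\xi)e^{\e t}\pm\delta)_+$ defines processes $\eta^\pm$ with independent coordinates. On the event in \eqref{linear} we have $\eta_K^-\subset\eta_K\subset\eta_K^+$.

If $\eta^\pm$ is started from $\emptyset$, then $i\in\eta^\pm_K$ with probability
\[
 a_i\int_0^Ke^{-(K-t)}f^\pm(t)\,dt+O(a_i^2)=a_i\big(\beta_KS(\xi)+O(\delta+a_*)\big).
\]
So $\eta_K^\pm$ misses $\xi'$ with probability $e^{-\beta_KS(\xi)S(\xi')}+O(\delta+a_*)$. Starting from $\xi$ instead adds only those vertices of $\xi$ with no recovery mark in $[0,K]$. This lowers the probability by at most $e^{-K}|\xi\cap\xi'|$. Now let $\delta\to0$.
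\end{proof}

Suppose that $T=T(n)$ is such that $s(T)$ is bounded. By Lemma \ref{mf}, $S_T$ is tight and $E|\eta_T\cap\eta_T'|\le Cs(T)^2$. Thus \eqref{dual} and Lemma \ref{meet} show that for fixed $K$,
\be\label{half}
 \big|P(\tau\le2T+K)-Ee^{-\beta_KS_TS_T'}\big|\le Ce^{-K}s(T)^2+o(1),
\ee
where $S_T'=S(\eta_T')$ and $C$ does not depend on $K$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
While $s$ is bounded we have $q=O(m)=o(|\e|)$, and hence $\dot s/s=-|\e|(1+o(1))$. Since $s(0)\to\infty$, it follows that $|\e|t_n\to\infty$ and that $s(t_n+u/|\e|)\to e^{-u}$ locally uniformly in $u\in\R$.

Fix $z$ and $K$, and let $T=t_n+z/(2|\e|)-K/2$. Then $s(T)^2=e^{-z-\e K}+o(1)$. By \eqref{noise} and Proposition \ref{lln}, $S_T/s(T)\to1$ in probability. Therefore \eqref{half} becomes
\[
 \Big|P\big(|\e|(\tau-2t_n)\le z\big)-\exp\Big(-\frac{e^{-z}(1-e^{-RK})}R\Big)\Big|\le Ce^{-z-RK}+o(1).
\]
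Let $n\to\infty$ and then $K\to\infty$, recalling that $R\to\la/\la_c>0$.

If $\la=\la_c$, Lemma \ref{mf}(c) gives $I(1)-t_*(1)\le C\log(C/|\e|)=o(1/|\e|)$, so $t_*$ may be replaced by $I$.
\end{proof}

\section{Inside the critical window}\label{sec:inside}

In this section $\theta\to\vartheta\in\R$. Then $\la=\la_c$, and $\s$ is bounded by \eqref{gbounds}. We justify replacing $Q$ by $mS$ with the perturbed test function method (see \cite{EK}). The identity in the next lemma is the known self-duality of the logistic Feller diffusion \cite{HW}.

\begin{lem}\label{diff}
Fix $u,y,\ell>0$. Then $Ee^{-yZ^x_u}=Ee^{-xZ_u^y}$ for all $x\ge0$, and
\[
 \sup_{\xi:\,S(\xi)\le\ell}\Big|E^\xi e^{-yS_{u/m}}-Ee^{-yZ_u^{S(\xi)}}\Big|\to0 .
\]
\end{lem}

\begin{proof}
Let $f(v,x)=E\exp(-xZ^y_{u-v})$ for $v\in[0,u]$. All moments of $Z^y$ are bounded on $[0,u]$, so we may differentiate under the expectation. It\^o's formula gives
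\be\label{pde}
 \partial_vf+x(\vartheta-x)f'+xf''=0,
\ee
where primes denote derivatives in $x$. In particular $f$ is smooth, and $f(v,Z^x_v)$ is a bounded martingale. This proves the identity.

Fix $K>\ell$. In what follows $S\le K$, so that $Q\le Ka_*$, and implied constants may depend on $K$. By Taylor's formula and \eqref{drift}, for any smooth $\varphi$,
\begin{align*}
 \cL\varphi(S)&=\varphi'(S)S(\e-Q)+\tfrac12\varphi''(S)(Q+mS)+O(a_*(Q+m)),\\
 \cL(\varphi(S)Q)&=\varphi(S)(mS-Q)+O(a_*(Q+m)).
\end{align*}
For the second line, note that $\cL\varphi(S)=O(a_*)$, and that the cross term is at most a constant times $\sum_{i\in\eta}a_i^3+S\sum_ia_i^4$.

Define $\tilde f(v,\eta)=f+(\frac12f''-Sf')Q$, where $f$ and its derivatives are evaluated at $(v,S)$. The leading terms containing $Q$ cancel in $\cL\tilde f$, and \eqref{pde} leaves
\[
 (m\partial_v+\cL)\tilde f=m(\theta-\vartheta)Sf'+O(a_*(Q+m))=o(1)(Q+m).
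\]
By \eqref{drift}, $e^{-\e t}S_t$ is a supermartingale and $\cL Q\le mS-Q$. Hence
\[
 E^\xi\int_0^{u/m}Q_t\,dt\le Q(\xi)+m\int_0^{u/m}E^\xi S_t\,dt=O(1),
\]
and $S_t$ exceeds $K$ before time $u/m$ with probability at most $\ell e^{|\theta|u}/K$. Apply Dynkin's formula to $\tilde f(mt,\eta_t)$, stopped when $S_t$ exceeds $K$. Since $\tilde f-f=O(a_*)$ and $0\le f\le1$, we obtain
\[
 \big|E^\xi e^{-yS_{u/m}}-f(0,S(\xi))\big|\le\ell e^{|\theta|u}/K+o(1).
\]
Letting $K\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We claim that for each $u>0$,
\be\label{entrance}
 S_{t_n+u/m}\Ra Z_u^\infty .
\ee
By \eqref{noise} and Proposition \ref{lln}, $S_{t_n}\to\infty$ in probability. So for each $\ell$, with high probability $\eta_{t_n}$ contains a set $\xi$ with $S(\xi)\in[\ell,\ell+a_*]$. Attractiveness and Lemma \ref{diff} give
\[
 \limsup_n Ee^{-yS_{t_n+u/m}}\le Ee^{-yZ^\ell_u}.
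\]
In the other direction, \eqref{gbounds} shows that $\dot s\le ms(\theta-s/2)$ after time $t_n$. Thus $s(t_n+v/m)$ is bounded for each $v>0$, and $S_{t_n+v/m}$ is tight. For $v<u$ the Markov property and Lemma \ref{diff} then give
\[
 \liminf_n Ee^{-yS_{t_n+u/m}}\ge Ee^{-yZ^\infty_{u-v}}.
\]
Letting $\ell\to\infty$ and $v\to0$ proves \eqref{entrance}.

Let $Z'$ be an independent copy of $Z^\infty$. Sending $x\to\infty$ in Lemma \ref{diff} shows that $Ee^{-yZ_u^\infty}=P(Z^y_u=0)$, and so $Ee^{-Z^\infty_uZ'_u}=P(T_\vartheta\le2u)$. Since $\beta_K\to1-e^{-K}$, it follows from \eqref{half} and \eqref{entrance} that
\[
 \lim_{K\to\infty}\limsup_{n\to\infty}\big|P\big(m(\tau-2t_n)\le2u+mK\big)-P(T_\vartheta\le2u)\big|=0 .
\]
As $mK\to0$ for fixed $K$ and $T_\vartheta>0$, this implies convergence in law.

Finally, $\Lambda\to1$ and $g(1/a_*)\ge m$. Lemma \ref{mf}(c) therefore gives $m(I(1/a_*)-t_n)\to0$ and $mt_n\le Ca_*\log n$, which justifies both replacements of $t_n$.
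\end{proof}

\section{Above the critical window}\label{sec:above}

The main work in this section is the construction of two test functions.

\begin{prop}\label{test}
Let the weights and $\la_n$ be arbitrary, subject to $\s\to\infty$ and $\limsup\omega<1$. Then there are numbers $B_\pm\asymp\s^2$ and functions $\Psi_\pm$ on $\{0,1\}^n$ such that
\begin{gather}
 0\le\Psi_+\le1,\qquad\cL\Psi_+\ge me^{-B_+}S\,\mathbf 1\{S\le10\s\},\label{plus}\\
 \Psi_-\ge e^{-\s S},\qquad\Psi_-\le e^{-B_-}\text{ on }\{S\ge\s\},\qquad\cL\Psi_-\le e^{-B_-}Q.\label{minus}
\end{gather}
If $\omega\to0$, one may take $B_\pm\sim V$.
\end{prop}

We also need to know that $S_t$ is rarely found at an intermediate level.

\begin{lem}\label{gap}
In the setting of Theorem \ref{main}(iii), the event $\cE=\{S_{t_n}\ge\s\}$ has probability tending to one, and
\[
 \sup_{t\ge t_n}P\big(\s^{-2}\le S_t\le\sqrt\s\big)\to0 .
\]
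\end{lem}

We first deduce the theorems from these two statements.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By \eqref{gbounds}, $\s\ge\theta\to\infty$. By \eqref{omega}, Proposition \ref{test} applies, and $\omega\to0$ if $\la=\la_c$. Lemma \ref{mf} gives
\be\label{moments}
 ES_t\le s(t)\le2\s,\qquad EQ_t\le Cm\s\qquad\text{for }t\ge t_n .
\ee
For $u\ge0$ let
\[
 \chi(u)=P(S_{t_n+\s+u}\ge1),\qquad\psi(u)=P(\tau>2t_n+2\s+u).
\]
The function $\chi$ is continuous and decreases to $0$. Applying Dynkin's formula to $\Psi_-$ from time $t_n$, on the event $\cE$, we find
\[
 1-\chi(u)\le P(\cE^c)+e^{\s-B_-}\big(1+Cm\s(\s+u)\big).
\]
Thus $\chi(0)\to1$. We may therefore define $M_n$ by $\chi(M_n)=1/e$, and the same inequality shows that $\log(mM_n)\ge B_--o(\s^2)$. On the other hand, $P(S_t>10\s)\le1/5$ for $t\ge t_n$ by \eqref{moments}. So Dynkin's formula for $\Psi_+$ gives
\[
 1\ge me^{-B_+}\int_0^{M_n}\Big(\chi(u)-\frac15\Big)du\ge\frac16\,me^{-B_+}M_n .
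\]
This proves the assertions about $\log(mM_n)$.

Next we show that, uniformly in $u,v\ge0$,
\be\label{mult}
 \psi(u+v)=\chi(u)\chi(v)+o(1).
\ee
Let $t=t_n+\s+u$ and $t'=t_n+\s+v$. By \eqref{dual}, $\psi(u+v)=P(\eta_t\cap\eta'_{t'}\ne\emptyset)$. Lemma \ref{mf} gives $p_i(t')\le e^{-t'}+Ca_i\s$, as well as $e^{-t'}\le2\s e^{-\s}/A$ and $\sum_ip_i(t)\le C\s\sqrt n$. Hence
\[
 P\big(\eta_t\cap\eta'_{t'}\ne\emptyset,\ S_t<\s^{-2}\big)\le e^{-t'}\sum_ip_i(t)+\frac C\s\le C\s^2e^{-\s}+\frac C\s .
\]
The same bound holds with the two copies exchanged. Together with Lemma \ref{gap}, this proves the upper bound in \eqref{mult}.

For the lower bound, \eqref{dual} gives $\psi(u+v)\ge1-EH_1(\eta_t,\eta'_{t'})$. The function $H_1$ is decreasing in both arguments. Apply Lemma \ref{meet} to subsets on which $S$ lies in $[\ell,\ell+a_*]$, and then let $\ell\to\infty$. This shows that $H_1(\xi,\xi')\to0$ uniformly over $S(\xi),S(\xi')>\sqrt\s$. Another use of Lemma \ref{gap} completes the proof of \eqref{mult}.

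Taking $v=0$ in \eqref{mult} shows that $\psi=\chi+o(1)$. Therefore $\chi(u+v)=\chi(u)\chi(v)+o(1)$ uniformly. It follows that $\psi(rM_n)\to e^{-r}$ for rational $r>0$, and then for all $r>0$ by monotonicity. Since $\s=o(M_n)$, this is the exponential limit.

Finally, $g(2\s)\ge m$ and $\Lambda\le\s$. By Lemma \ref{mf}(c), $m(I(2\s)-t_n)=O(\s)$, and $mt_n=O(\s)$ if $a_*\log n\to0$. Both are $o(mM_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
We begin with some elementary bounds. Since $a_*^2/(1+a_*\s)\le1$, we have $a_*\le1+\s$. Differentiating $(D-u)(D-v)=D$ gives
\[
 \partial_vD=\frac{D-u}{2D-1-u-v}\ge\frac1{1+u+v}.
\]
Hence
\be\label{slope}
 -\partial_y\Phi(x,y)\ge\frac m{(1+a_*(x+y))^3}\ge cm\s^{-6}\qquad\text{if }x+y\le4\s .
\ee

Our building blocks are the products
\[
 F_{x,y}(\eta)=\prod_{i\in\eta}(1-z_i),\qquad z_i=\frac{a_iy}{D(a_ix,a_iy)} .
\]
The function $F_{0,\s}$ is the extinction probability of the branching process used in \cite{Pet}, and the family $F_{0,y}$ corresponds to the path used in \cite{Cla}. The additional parameter $x$ adapts the product to configurations with $S$ near $x$. The equation for $D$ says exactly that
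\be\label{zeq}
 \frac{z_i}{1-z_i}+a_ixz_i=a_iy .
\ee
Now $\cL F_{x,y}/F_{x,y}=\sum_{i\in\eta}z_i/(1-z_i)-S\sum_{i\notin\eta}a_iz_i$. With $G_{x,y}=\sum_{i\in\eta}a_iz_i$, we obtain the identity
\be\label{key}
 \cL F_{x,y}=F_{x,y}\big[\,yS(1-\Phi(x,y))+(S-x)G_{x,y}\big].
\ee
The bounds on $D$ give
\be\label{Gbounds}
 \frac{yQ}{1+a_*(x+y)}\le G_{x,y}\le yQ .
\ee
Together with \eqref{zeq}, they also give $a_iy(1-\pi_i(x+y))\le-\log(1-z_i)\le a_iy$. For $b\ge1$ we have $\pi_i(b\s)\le b\pi_i(\s)$. So \eqref{CS} implies
\be\label{Fbounds}
 y\big(S-b\sqrt{\omega\s S}\big)\le-\log F_{x,y}\le yS\qquad\text{if }x+y\le b\s .
\ee

\emph{The bounds of order $\s^2$.} Take $\Psi_+=F_{0,2\s}$. Since $\Phi(0,\s)=1$, \eqref{slope}, \eqref{key} and \eqref{Fbounds} show that \eqref{plus} holds with $B_+=21\s^2$.

Next fix $\delta\in(0,1/4]$ such that $\omega\le1-3\delta$ for large $n$. Let $F=F_{x,y}$ with $x=(1-2\delta)\s$ and $y=\delta\s$. Then $\Phi(x,y)\ge\Phi(0,x+y)\ge1+cm\s^{-5}$. The last term in \eqref{key} is non-positive when $S\le x$. When $S>x$ we have $F\le e^{-c\s S}$, by \eqref{Fbounds} with $b=1$. Therefore
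\be\label{crude}
 \cL F\le-cm\s^{-4}SF+e^{-c\s^2}Q,
\ee
and $\Psi_-=F$ satisfies \eqref{minus} with $B_-=c\s^2$.

\emph{The sharp bounds.} Suppose from now on that $\omega\to0$. We patch together finitely many products along a concave piecewise linear function, in the spirit of the piecewise affine subsolutions of \cite{DW}. For $x\in[0,\s]$ let $h(x)$ solve $\Phi(x,h(x))=1$. Then $h$ is decreasing, $\s-x\le h(x)\le\s$, and $V=\int_0^\s h$.

Fix an integer $N\ge4$ and let $\Delta=\s/N$. In each of the two constructions below we choose points $(x_k,y_k)$ with $x_k+y_k\le4\s$, $y_k>0$ and $y_k-y_{k+1}\ge\Delta/N$. We also choose a continuous piecewise linear function $W$ with $W(0)=0$ and successive slopes $y_k$. Let $W_k(z)=d_k+y_kz$ be the affine function that extends the piece with slope $y_k$. Then $d_k\ge0$ and $W=\min_kW_k$. Put $F_k=e^{-d_k}F_{x_k,y_k}$. By \eqref{Fbounds},
\be\label{Fk}
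 F_k\ge e^{-W_k(S)}\quad\text{everywhere},\qquad F_k\le e^{-W_k(S)+o(\s^2)}\quad\text{uniformly on }\{S\le\s\}.
\ee

\emph{Construction of $\Psi_+$.} For $0\le k\le N$ let
\[
 x_k=k\Delta,\qquad y_k=h(x_k)+(2-k/N)\Delta ,
\]
and let the slope of $W$ change from $y_{k-1}$ to $y_k$ at the point $(k+1)\Delta$. Define $\Psi_+=\max_kF_k$, so that $e^{-W(S)}\le\Psi_+\le1$.

If $S<x_k$, then $W_k(S)\ge W_{k-1}(S)+\Delta^2/N$, and \eqref{Fk} shows that $F_k<F_{k-1}$. Thus any index $k$ attaining the maximum at a given configuration has $S\ge x_k$. At that configuration, \eqref{key} and \eqref{slope} give
\[
 \cL\Psi_+\ge\cL F_k\ge\Psi_+\,y_kS\big(1-\Phi(x_k,y_k)\big)\ge cm\Delta^2\s^{-6}Se^{-W(S)} .
\]
Since $h$ is decreasing,
\[
 W(10\s)\le2\Delta\s+\Delta\sum_{k=1}^{N-1}h(k\Delta)+20\Delta\s\le V+\frac{22\s^2}N .
\]
Hence \eqref{plus} holds with $B_+=V+23\s^2/N$.

\emph{Construction of $\Psi_-$.} For $1\le k\le N-2$ let
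\[
 x_k=(k+1)\Delta,\qquad y_k=h(x_k)-k\Delta/N\in[2\Delta/N,\s],
\]
and let the slope of $W$ change from $y_k$ to $y_{k+1}$ at the point $k\Delta$. Define $\Psi_-=\sum_kF_k$. Then $\Psi_-\ge F_1\ge e^{-\s S}$. Since $\Phi(x_k,y_k)\ge1$, \eqref{key} gives
\be\label{sum}
 \cL\Psi_-\le\sum_kF_k\,(S-x_k)\,G_{x_k,y_k}.
\ee
Suppose first that $S\le(N-2)\Delta$, and choose $j\in\{1,\dots,N-2\}$ with $S\in[(j-1)\Delta,j\Delta]$. Then $W_j(S)=W(S)$ and $S-x_j\le-\Delta$. By \eqref{Gbounds} and \eqref{Fk}, the $j$th term of \eqref{sum} is at most $-c_NQe^{-W(S)}$, with $c_N>0$ depending only on $N$. A positive term must have $S>x_k$, and then $W_k(S)\ge W_{k+1}(S)+\Delta^2/N$. Such a term is therefore at most
\[
 \s^2Q\exp\big(-W(S)-\Delta^2/N+o(\s^2)\big).
\]
The $j$th term dominates, and so $\cL\Psi_-\le0$.

Suppose next that $S>(N-2)\Delta$. Then $S>\s/2$, and \eqref{Fbounds} gives $F_k\le e^{-(1-o(1))W(S)}$ uniformly. Moreover $W(S)\ge2\s S/N^2$, and
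\[
 W(S)\ge\Delta\sum_{k=1}^{N-2}y_k\ge\int_{2\Delta}^\s h-\Delta\s\ge V-\frac{3\s^2}N .
\]
The first of these lower bounds shows that $N\s S=e^{o(W(S))}$. By \eqref{sum} and \eqref{Gbounds}, we conclude that $\Psi_-\le e^{-B_-}$ and $\cL\Psi_-\le e^{-B_-}Q$ in this range, with $B_-=V-4\s^2/N$. This proves \eqref{minus}.

Since $V\ge\s^2/2$, letting $N\to\infty$ slowly enough gives $B_\pm\sim V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We have $\sum_ia_i\pi_i(\s)=\s$, and so
\be\label{Asigma}
 A-\s\ge\sum_ia_i\pi_i(\s)(1-\pi_i(\s))=(1-\omega)\s .
\ee
Thus $s(t_n)=\min(2\s,A)\ge(1+c)\s$. If $\la>\la_c$, then \eqref{ginf} gives $\s\asymp\sqrt n$ and $g(2\s)-\e\ge c$, so that $t_n\le I(2\s)$ is bounded. Since $\Lambda/\s^2\to0$, \eqref{noise} and Proposition \ref{lln} show in all cases that $P(\cE)\to1$.

Let $F$ be the function in \eqref{crude}, and let $U=F-F_{0,\s}$. By \eqref{zeq}, the $i$th factor of $F$ is at least $1/(1+a_i\s/4)$. Hence, once $a_*\le1$ and $\s\ge2$,
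\[
 e^{-\s S}\le\frac{F_{0,\s}}F\le\prod_{i\in\eta}\frac{1+a_i\s/4}{1+a_i\s}\le e^{-S/2}.
\]
It follows that $e^{-\s S}(1-e^{-S/2})\le U\le\s SF$. By \eqref{key}, $\cL F_{0,\s}\ge0$, and so \eqref{crude} gives
\[
 \cL U\le-cm\s^{-5}U+e^{-c\s^2}Q .
\]
On $\cE$ we have $U(\eta_{t_n})\le e^{-c\s^2}$. Using \eqref{moments}, we obtain
\[
 \sup_{t\ge t_n}E[U(\eta_t);\cE]\le(1+C\s^6)e^{-c\s^2}.
\]
But $U\ge\frac14\s^{-2}e^{-\s^{3/2}}$ when $\s^{-2}\le S\le\sqrt\s$. The lemma now follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $a_*\le1+\s$, $m\ge R^2/A$ and $\log n=o(\s^2)$, the numbers $A$, $R$ and $1/m$ are all at most $e^{o(\s^2)}$. The same holds for $t_n:=t_*(2\s)\le I(2\s)$, because $g(2\s)-\e\ge cm\s^{-5}$ by \eqref{slope}.

By \eqref{Asigma} and \eqref{minus},
\[
 P(\tau\le t)\le E\Psi_-(\eta_t)\le e^{-B_-}(1+Rt).
\]
For $\log t=V_-:=B_--\log(Rn^2)$ this is $o(1/n)$.

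For the upper bound, \eqref{plus} gives $\int_0^\infty P(1/A\le S_t\le10\s)\,dt\le Ae^{B_+}/m$. Also $P(S_t>10\s)\le1/5$ for $t\ge t_n$, by Lemma \ref{mf}(a). Hence $P(S_t<1/A)\ge3/5$ for some $t\le t_n+5Ae^{B_+}/m$. From a configuration $\xi$ with $S(\xi)<1/A$, all infected vertices recover before attempting a transmission with probability at least $\prod_{i\in\xi}(1+a_iA)^{-1}\ge1/e$. Except with probability $1/n$, these recoveries take time at most $2\log n$. Thus $P(\tau\le T)\ge1/5$ for some $T=e^{B_++o(\s^2)}$. By attractiveness $P(\tau>nT)\le(4/5)^n$, and we may take $V_+=\log(nT)$.
\end{proof}

\section{Asymptotics for i.i.d.\ weights}\label{sec:iid}

It remains to evaluate $\theta$, $I(1)$ and $V$ for random weights. We use the following classical limit theorems for $\Sigma_n=\sum_{i\le n}(w_i^2-E_\mu w^2)$; see \cite{Fel,Res}.
\begin{itemize}
\item If $E_\mu w^4<\infty$, then $\Sigma_n/\sqrt n\Ra N(0,\mathrm{Var}_\mu(w^2))$. If $\alpha=5$, then $\Sigma_n/\sqrt{n\log n}\Ra N(0,C_0)$.
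\item If $\alpha\in(3,5)$, then the ordered weights divided by $n^{1/(\alpha-1)}$ converge in law to $(\zeta_k)$, jointly with $\Sigma_n/n^{2/(\alpha-1)}\Ra\Xi$. A centered stable variable of index $\gamma\in(1,2)$ with no negative jumps has a density and is positive with probability $1-1/\gamma$. Thus $P(\Xi>0)=(\alpha-3)/(\alpha-1)$.
\item The sum $\sum_iw_i^3$ is asymptotic in probability to $\mu_3n$ if $\mu_3<\infty$, and to $C_0n\log n$ if $\alpha=4$. If $\alpha\in(3,4)$, then $n^{-3/(\alpha-1)}\sum_iw_i^3\Ra\sum_k\zeta_k^3$, jointly with the limits above.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{critical}]
By Skorokhod's theorem we may couple the weight vectors for different $n$ so that these limits and Assumption \ref{asm} hold almost surely. We then apply Theorem \ref{main} to each realization. In every case $a_*\le m^{1/3}$ decays at least polynomially, so $a_*\log n\to0$. Note that
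\[
 \e=\frac{\la_c\Sigma_n}n,\qquad\theta=\frac{\sqrt n\,\Sigma_n}{\sqrt{\la_c}\sum_iw_i^3}.
\]
If $E_\mu w^4<\infty$, then $\theta\to\Theta$ and $m\sqrt n\to\la_c^{3/2}\mu_3$. This proves (i). In the remaining cases $|\theta|\to\infty$, and more precisely
\be\label{theta}
 \theta\sim\begin{cases}
 \Theta\sqrt{\log n}&\alpha=5,\\
 n^{\nu/2}\,\Xi/(\sqrt{\la_c}\,\mu_3)&\alpha\in(4,5),\\
 n^{1/6}\,\Xi/(\sqrt{\la_c}\,C_0\log n)&\alpha=4,\\
 n^{\nu/2}\,\Xi/(\sqrt{\la_c}\sum_k\zeta_k^3)&\alpha\in(3,4).
 \end{cases}
\ee
For $\alpha<5$ let $e_n=\sqrt{\la_c}\,n^{1/(\alpha-1)-1/2}$. Then $\e/e_n^2\to\Xi$, and the ordered values of $a_i/e_n$ converge to $(\zeta_k)$.

\emph{The case $\theta\to-\infty$.} We claim that $I(1)\sim\log|\theta|/|\e|$. Since $A\ge R^2/m\ge|\theta|$, \eqref{gbounds} gives
\[
 I(1)\ge\int_1^{|\theta|}\frac{dx}{x(mx+|\e|)}=\frac1{|\e|}\log\frac{1+|\theta|}2 .
\]
If $\alpha>4$, then $m\asymp n^{-1/2}$, and concavity gives $g(x)\ge g(A)x/A\ge cmx$ on $[0,A]$. Splitting the integral at $|\theta|$ shows that $I(1)\le(\log|\theta|+C)/|\e|$. If $\alpha\le4$, we split it at $K/e_n$ instead and obtain
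\[
 I(1)\le\frac{\log(K/e_n)}{|\e|}+\frac{\log A}{g(K/e_n)} .
\]
Here $\log(1/e_n)\sim\log|\theta|\asymp\log A$. By Fatou's lemma,
\[
 \liminf_n\frac{g(K/e_n)}{|\e|}\ge\frac1{|\Xi|}\sum_k\frac{K\zeta_k^3}{1+K\zeta_k}.
\]
The right side tends to infinity with $K$, because $\sum_k\zeta_k^2=\infty$. This proves the claim.

Theorem \ref{main}(i) now shows that $|\e|\tau/(2\log|\theta|)\to1$ in probability. By \eqref{theta}, this gives the first limit in (iii), and it gives $\log\tau/\log n\to1/2$ when $\alpha=5$.

\emph{The case $\theta\to\infty$.} By Theorem \ref{main}(iii), $\log(m\tau)/V\to1$ in probability. If $\alpha\ge4$, then $a_*\theta\to0$, and so $V\sim\theta^2/2$ by Remark \ref{triangle}. In this range $\log(1/m)\sim\frac12\log n$, and the stated limits follow from \eqref{theta}.

If $\alpha<4$, then $e_n^2V$ is the area of the set $\{\Gamma_n<\e/e_n^2\}$, where $\Gamma_n$ is defined like $\Gamma$ with the numbers $a_i/e_n$ in place of the $\zeta_k$. The terms of $\Gamma_n(x,y)$ are at most $(a_i/e_n)^3(x+y)$, and the sum of these bounds converges to $(x+y)\sum_k\zeta_k^3$. Hence $\Gamma_n\to\Gamma$ pointwise, by generalized dominated convergence. The function $\Gamma$ is strictly increasing in each variable and unbounded along both axes. So the sets lie in a fixed square and $\{\Gamma=\Xi\}$ has area zero. It follows that $e_n^2V\to\Area\{\Gamma<\Xi\}$. Since $e_n^2=\la_cn^{-\nu}$ and $\log(1/m)=O(\log n)$, this is the last limit in (iii).
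\end{proof}

\begin{proof}[Proof of Corollary \ref{constants}]
If $\la<\la_c$, then $|\e|\to1-\la/\la_c$, and Lemma \ref{mf}(c) gives $t_*(1)=I(1)+O(1)$. On $[1,\delta\sqrt n]$ we have $g\le g_\infty(\delta)+o(1)$. Letting $\delta\to0$ shows that $I(1)\sim\log n/(2|\e|)$, and (i) follows from Theorem \ref{main}(i).

For $\la>\la_c$, let $\varsigma$ solve $\la E_\mu[w^2/(1+\varsigma w)]=1$. In both cases of (ii) we have $E_\mu w<\infty$. The strong law of large numbers and monotonicity give
\[
 \frac{\s^2}n\to\frac{\varsigma^2}\la,\qquad\frac Vn\to v(\la),\qquad\omega\to\omega(\la):=\la E_\mu\Big[\frac{\varsigma w^3}{(1+\varsigma w)^2}\Big].
\]
If $E_\mu w^2<\infty$, then $\omega(\la)\le1-\la_c/\la$ by \eqref{omega}. If $\alpha=3$, then $\omega(\la)\le\la E_\mu\min(\varsigma w^3,w/\varsigma)=O(\la)$. In both cases $\omega(\la)\to0$ as $\la\downarrow\la_c$.

If (ii) failed for some $\delta$, we could choose $\la_k\downarrow\la_c$ and rapidly increasing $n_k$ along which $\omega\to0$, $\s^2/\log n_k\to\infty$ and $P(|\log\tau/V-1|>\delta/2)>1/n_k$. This contradicts Theorem \ref{general}.
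\end{proof}

\appendix
\section{Proof of Lemma \ref{mf}}

\begin{proof}
(a) The system \eqref{ode} is cooperative on $[0,1]^n$ and $\dot p_i(0)=-1$, so each $p_i$ is non-increasing. The mean-field upper bound is standard: positive correlations give $E[S_t(1-\eta_t(i))]\le ES_t\,P(i\notin\eta_t)$, so the probabilities $P(i\in\eta_t)$ form a subsolution of \eqref{ode}.

Multiplying \eqref{ode} by $a_i$ and summing gives $\dot s=s(\e-q)\ge-s$. Since $\dot p_i=-(1+a_is)(p_i-\pi_i(s))\le0$, we also have
\be\label{qg}
 0\le q-g(s)\le-\dot q .
\ee
In particular $t_*(\ell)<\infty$ for $\ell>\s$, and the substitution $x=s(t)$ gives
\be\label{Idiff}
 I(\ell)-t_*(\ell)=\int_0^{t_*(\ell)}\frac{q-g(s)}{g(s)-\e}\,dt\ge0 .
\ee

(b) Since $s\le A$, \eqref{ode} implies that $1-p_i(t)\ge(1-e^{-1})/(1+a_iA)$ for $t\ge1$. Thus $\frac d{dt}\log(e^ts)=R-q$ is non-negative, and for $t\ge1$ it is at least $(1-e^{-1})(R-g(A))\ge c$, by \eqref{ginf}. Hence $e^us(u)\le Ce^{-c(t-u)}e^ts(t)$ for $u\le t$, and
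\[
 p_i(t)\le e^{-t}+a_i\int_0^te^{-(t-u)}s(u)\,du\le e^{-t}+Ca_is(t).
\]
As $e^{-t}\le s/A$ and $A\asymp\sqrt n$, it follows that $\sum_ip_i^2\le Cs^2$. It also follows that
\[
 q\le\frac{Rs}A+\sum_ia_i^2\min(1,Ca_is)\le Cg(s),
\]
where we used $g(s)\ge g(A)s/A\ge cs/A$.

(c) The first inequality is trivial if $\e\le0$. If $\e>0$ and $x\ge2\s$, then
\[
 g(x)-\e=\sum_i\frac{a_i^3(x-\s)}{(1+a_ix)(1+a_i\s)}\ge\frac{g(x)}{2\Lambda}\ge\frac{g(x)+\e}{4\Lambda}.
\]
For the other two we may assume $\ell<A$. By \eqref{qg}, \eqref{Idiff} and part (b),
\[
 I(\ell)-t_*(\ell)\le C\Lambda\int_0^{t_*(\ell)}\frac{-\dot q}{q+|\e|}\,dt\le C\Lambda\log\frac{R+|\e|}{g(\ell)+|\e|}.
\]
Finally, \eqref{gbounds} gives $mI(\ell)\le4\Lambda\int_\ell^A(1+a_*x)x^{-2}\,dx\le C\Lambda(1/\ell+a_*\log n)$.
\end{proof}

\end{document}
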